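\documentclass[11pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\bbT}{{\mathbb T}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{A short proof of the high frequency limit for a harmonic chain with a point Langevin thermostat}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
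Komorowski, Olla, Ryzhik and Spohn found the high frequency limit of the wave energy in an infinite harmonic chain with one particle attached to a Langevin thermostat. We give a short proof of their theorem. Duality reduces the problem to the motion of a single deterministic wave packet. Its transmitted, reflected and absorbed parts are found as weak limits, and together they use up all of its energy, so no other frequency can be excited. The argument gives convergence at each fixed time and needs fewer assumptions on the initial data.
\end{abstract}

\section{Introduction}
\label{intro}

A Langevin thermostat acts on a particle through a friction force and a white noise. When that particle belongs to a chain, the friction scatters and damps the waves that reach it, while the noise radiates new ones. On the kinetic scale the waves are described by a density of phonons, and the thermostat should be visible only through an interface condition for that density.

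For a one-dimensional harmonic chain with a unimodal dispersion relation $\om(k)$, this condition was derived by Komorowski, Olla, Ryzhik and Spohn \cite{KORS}. A phonon with wave number $k$ that hits the thermostat is transmitted, reflected or absorbed, with explicit probabilities satisfying
\begin{equation}
\label{sum}
p_+(k)+p_-(k)+\fg(k)=1.
\end{equation}
In addition, a thermostat at temperature $T$ emits phonons with density $\fg(k)T$. The proof in \cite{KORS} starts from a formula for the Laplace transform of the Wigner distribution. Most of it is spent on the limit of a singular multiple integral, which is especially delicate where the group velocity vanishes. Identity \eqref{sum} appears there as a property of the answer.

Here we make \eqref{sum} the engine of the proof. We first write the Wigner distribution as an average over $k$ of the energy seen by a wave packet with wave number $k$. Next, we move the time evolution from the random field onto the packet. The packet then obeys the zero temperature equation, and the noise contributes exactly $T$ times the energy that the packet loses to friction. It remains to follow one packet. A one-line Laplace transform computation gives the weak limit of the momentum of the damped particle. This yields lower bounds for the transmitted, reflected and dissipated energies. By \eqref{sum}, the three bounds add up to the initial energy. Hence they are all sharp, and the weak convergence is strong. This explains why scattering does not mix frequencies: there is no energy left for any other outgoing wave. Since $k$ is fixed throughout this step and is integrated out by dominated convergence, the zeros of the group velocity need no separate treatment.

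As far as we know, \cite{KORS} contains the only complete earlier proof. The review \cite{KO-rev} gives, in its Appendix B, a simplified outline of that calculation. Extensions to a chain with bulk noise and to Poisson thermostats are in \cite{KO-kin} and \cite{KO-poi}. From \cite{KORS} we take the Volterra equation for the momentum at the origin, the definition of the coefficients, and the computation behind \eqref{sum}; what we need of these is proved again below. The other tools are classical. Testing against wave packets is the idea of the Husimi transform, see \cite{LP}, and \cite{Mielke} for harmonic lattices. High frequency scattering by a microscopic obstacle was studied for the Schr\"odinger equation in \cite{Nier,BEP}, and the splitting of coherent states by a delta potential in \cite{CFP}. Our formula for the noise is the usual fluctuation-dissipation relation for a linear stochastic equation, and the passage from weak to strong convergence is the Radon--Riesz argument. What is new here is the way these tools are combined with \eqref{sum} to remove the singular integrals.

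\section{The dynamics and the main result}
\label{sec:main}

We identify the torus $\bbT$ with $[-1/2,1/2]$, write $z^*$ for the complex conjugate of $z$, and use $\|\cdot\|$ for the $L^2$ norm on $\bbT$, $\bbR$ or $\bbR\times\bbT$. The Fourier transforms of a sequence $(f_y)_{y\in\bbZ}$ and of a function $G(x,k)$ are
\[
\hat f(k)=\sum_{y\in\bbZ}f_ye^{-2\pi iky},\qquad
\hat G(\eta,k)=\int_\bbR e^{-2\pi i\eta x}G(x,k)\,dx .
\]

\subsection*{The chain and its wave function}

The positions $\fq_y$ and momenta $\fp_y$, $y\in\bbZ$, solve
\[
\dot\fq_y=\fp_y,\qquad
d\fp_y=-\sum_{y'}\alpha_{y-y'}\fq_{y'}\,dt+\big(-\ga\fp_0\,dt+\sqrt{2\ga T}\,dw(t)\big)\delta_{0,y},
\]
where $\ga>0$, $T\ge0$, and $w$ is a standard real Wiener process. The coefficients $\alpha_y$ are real, even and exponentially decaying, with $\hat\alpha\ge0$. We assume that the dispersion relation $\om:=\sqrt{\hat\alpha}$ is strictly increasing on $[0,1/2]$. Both $\om(0)=0$ and $\om(0)>0$ are allowed. Since $\hat\alpha$ is real analytic, $\om$ is positive and smooth off $k=0$, and $\om'$ has finitely many zeros. The group velocity is $\bar\om'(k):=\om'(k)/(2\pi)$.

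In terms of the wave function $\hat\psi(t,k):=\om(k)\hat\fq(t,k)+i\hat\fp(t,k)$, the dynamics is the following linear equation in $L^2(\bbT)$:
\begin{equation}
\label{sde}
d\hat\psi(t,k)=\big(-i\om(k)\hat\psi(t,k)-i\ga\fp_0(t)\big)dt+i\sqrt{2\ga T}\,dw(t),\qquad
\fp_0(t)=\im\int_\bbT\hat\psi(t,k)\,dk .
\end{equation}
For each $\eps\in(0,1]$ the initial value $\hat\psi=\hat\psi(0)$ is random, with law $\mu_\eps$, and is independent of $w$. We write $\langle\cdot\rangle_{\mu_\eps}$ for the average over the initial value and $\bbE_\eps$ for the full expectation. We assume that
\begin{equation}
\label{H1}
E_0:=\sup_{\eps\in(0,1]}\frac\eps2\big\langle\|\hat\psi\|^2\big\rangle_{\mu_\eps}<\infty .
\end{equation}

\subsubsection*{The Wigner distribution}

The Wigner distribution $W_\eps(t)$ is defined, for $G$ in the Schwartz class $\mathcal S(\bbR\times\bbT)$, by
\begin{align*}
\langle G,W_\eps(t)\rangle&:=\int_{\bbR\times\bbT}\widehat W_\eps(t,\eta,k)\hat G^*(\eta,k)\,d\eta\,dk,\\
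\widehat W_\eps(t,\eta,k)&:=\frac\eps2\,\bbE_\eps\Big[\hat\psi\Big(\frac t\eps,k+\frac{\eps\eta}2\Big)\hat\psi^*\Big(\frac t\eps,k-\frac{\eps\eta}2\Big)\Big].
\end{align*}
It\^o's formula gives $\frac d{dt}\bbE_\eps\|\hat\psi(t)\|^2=2\ga\big(T-\bbE_\eps\fp_0^2(t)\big)\le2\ga T$. By the Cauchy--Schwarz inequality,
\begin{equation}
\label{apriori}
\sup_{\eta\in\bbR}\int_\bbT|\widehat W_\eps(t,\eta,k)|\,dk\le E_0+\ga Tt .
\end{equation}
Thus $W_\eps(t)$ has norm at most $E_0+\ga Tt$ in the dual of $\cA$, the completion of $\mathcal S(\bbR\times\bbT)$ in the norm $\|G\|_\cA:=\int_\bbR\sup_k|\hat G(\eta,k)|\,d\eta$.

\subsubsection*{The initial conditions}

Besides \eqref{H1}, we assume that there are non-negative functions $W_0\in L^1(\bbR\times\bbT)$ and $\varphi\in L^1(\bbR)$ such that
\begin{gather}
\lim_{\eps\to0}\langle G,W_\eps(0)\rangle=\int_{\bbR\times\bbT}G^*W_0\,dx\,dk,\qquad G\in\cA,\label{H2}\\
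|\widehat W_\eps(0,\eta,k)|\le\varphi(\eta),\qquad |\eta|\le\frac1{2\eps},\quad k\in\bbT,\quad\eps\in(0,1].\label{H3}
\end{gather}
All our assumptions follow from those of \cite{KORS}. That paper takes $\varphi(\eta)=C(1+\eta^2)^{-3/2-\kappa}$ with $\kappa>0$. It also requires that $W_0$ be continuous, that $\langle\hat\psi(k)\hat\psi(\ell)\rangle_{\mu_\eps}\equiv0$, and that $\om$ be non-degenerate at its extrema. We use none of these three conditions.

In \cite{KORS} the bound \eqref{H3} is written for $|\eta|\le1/\eps$. The shorter range is the natural one. Indeed, $\widehat W_\eps(0,\eta+1/\eps,k+1/2)=\widehat W_\eps(0,\eta,k)$, so a decaying bound on the longer range, read literally, would force $W_0=0$. Our hypothesis covers both readings.

\subsubsection*{The interface coefficients}

Let $J(t):=\int_\bbT\cos(\om(\ell)t)\,d\ell$. Denoting Laplace transforms by a tilde, we set, for $\re\la>0$,
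\begin{equation}
\label{Jg}
\tilde J(\la)=\frac12\int_\bbT\Big(\frac1{\la+i\om(\ell)}+\frac1{\la-i\om(\ell)}\Big)d\ell,\qquad
\tilde g(\la):=\frac1{1+\ga\tilde J(\la)} .
\end{equation}
Call $k$ \emph{regular} if $0<|k|<1/2$, $\om'(k)\ne0$, and the limit
\begin{equation}
\label{nu}
\nu(k):=\lim_{\eps\to0+}\tilde g(\eps-i\om(k))
\end{equation}
exists. For regular $k$ define
\[
\wp(k):=\frac{\ga\nu(k)}{2|\bar\om'(k)|},\qquad
p_+(k):=|1-\wp(k)|^2,\qquad p_-(k):=|\wp(k)|^2,\qquad
\fg(k):=\frac{\ga|\nu(k)|^2}{|\bar\om'(k)|}.
\]
In Section \ref{sec:nu} we check, independently of the rest of the paper, that almost every $k$ is regular and that \eqref{sum} holds at each regular $k$. In particular, $p_\pm$, $\fg$ and $|\wp|$ are at most $1$.

\subsection*{The main result}

Let $I_{t,k}$ be the segment with endpoints $0$ and $\bar\om'(k)t$, and put
\begin{equation}
\label{limit}
\begin{split}
W(t,x,k):={}&1_{I_{t,k}^c}(x)\,W_0(x-\bar\om'(k)t,k)+1_{I_{t,k}}(x)\,\fg(k)T\\
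&+1_{I_{t,k}}(x)\Big[p_+(k)W_0(x-\bar\om'(k)t,k)+p_-(k)W_0(-x+\bar\om'(k)t,-k)\Big].
\end{split}
\end{equation}

\begin{thm}
\label{thm}
Assume \eqref{H1}, \eqref{H2} and \eqref{H3}. Then for every $t\ge0$ and $G\in\cA$,
\begin{equation}
\label{fixed}
\lim_{\eps\to0}\langle G,W_\eps(t)\rangle=\int_{\bbR\times\bbT}G^*(x,k)W(t,x,k)\,dx\,dk .
\end{equation}
Moreover, for every $\tau>0$ and $G\in L^1([0,\tau];\cA)$,
\begin{equation}
\label{integrated}
\lim_{\eps\to0}\int_0^\tau\langle G(t),W_\eps(t)\rangle\,dt=\int_0^\tau dt\int_{\bbR\times\bbT}G^*(t,x,k)W(t,x,k)\,dx\,dk .
\end{equation}
\end{thm}

Statement \eqref{integrated} is Theorem 2.1 of \cite{KORS}. The four terms in \eqref{limit} describe, in order, the phonons that have not met the thermostat and those that it has created, transmitted and reflected. When $W_0$ is continuous, \eqref{limit} says that $W$ is transported with velocity $\bar\om'(k)$ off the origin, and that for regular $k\in(0,1/2)$ and $t>0$,
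\[
W(t,0^\pm,\pm k)=p_+(k)W(t,0^\mp,\pm k)+p_-(k)W(t,0^\pm,\mp k)+\fg(k)T .
\]

Section \ref{sec:packets} expresses the Wigner distribution through wave packets, and Section \ref{sec:dual} transfers the dynamics to them. The central step is Lemma \ref{lem:scat} in Section \ref{sec:scat}, on the scattering of one packet. The pieces are assembled in Section \ref{sec:end}, and \eqref{sum} is proved in Section \ref{sec:nu}.

\section{Wave packets and the Wigner distribution}
\label{sec:packets}

For $f,h\in L^2(\bbT)$ let $[f,h]:=\int_\bbT fh\,d\ell$, with no complex conjugation, and set
\[
Q_\eps(t;f):=\frac12\,\bbE_\eps\big|[f,\hat\psi(t/\eps)]\big|^2 .
\]
For $a\in L^2(\bbR)$ let $\check a(\xi):=\hat a(-\xi)=\int_\bbR e^{2\pi i\xi x}a(x)\,dx$. The \emph{wave packet} $P_k^\eps a\in L^2(\bbT)$ is given by
\[
(P_k^\eps a)(k+\eps\xi):=\eps^{-1/2}\check a(\xi),\qquad|\xi|<\frac1{2\eps}.
\]
By Plancherel's identity $\|P_k^\eps a\|\le\|a\|$. The $L^2$ norm of $P^\eps_ka$ outside any fixed neighborhood of $k$ tends to $0$ with $\eps$; we say that the packet \emph{concentrates at $k$}.

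The first lemma is the only place where \eqref{H3} enters. Let $M:=\int_\bbR\varphi\,d\eta$.

\begin{lemma}
\label{lem:cov}
For all $f\in L^2(\bbT)$ we have
\begin{equation}
\label{bound0}
Q_\eps(0;f)\le M\|f\|^2 .
\end{equation}
If $0<|k|<1/2$ and $a,a'\in L^2(\bbR)$, then, as $\eps\to0$,
\begin{equation}
\label{orth}
Q_\eps(0;P_k^\eps a+P_{-k}^\eps a')=Q_\eps(0;P_k^\eps a)+Q_\eps(0;P_{-k}^\eps a')+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Parametrize $\bbT^2$ by $(p+\eps\eta/2,\,p-\eps\eta/2)$, with $p\in\bbT$ and $|\eta|\le1/(2\eps)$. The Jacobian is $\eps$, so
\[
\frac12\big\langle[f,\hat\psi]\,[h,\hat\psi]^*\big\rangle_{\mu_\eps}
=\int_{|\eta|\le1/(2\eps)}\int_\bbT\widehat W_\eps(0,\eta,p)\,f\Big(p+\frac{\eps\eta}2\Big)h^*\Big(p-\frac{\eps\eta}2\Big)dp\,d\eta .
\]
If the supports of $f$ and $h$ are at distance $d\ge0$, then \eqref{H3} and the Cauchy--Schwarz inequality in $p$ bound this by $\|f\|\|h\|\int_{|\eta|\ge d/\eps}\varphi\,d\eta$. The case $d=0$ gives \eqref{bound0}. It also shows that in the cross term of \eqref{orth} we may restrict the two packets to disjoint closed neighborhoods of $k$ and $-k$, with an error $o(1)$. Then $d>0$ is fixed, and the bound tends to $0$.
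\end{proof}

For $b\in L^2(\bbR\times\bbT)$ write $b_k:=b(\cdot,k)$ and
\[
q_\eps(t;b):=\int_\bbT Q_\eps(t;P_k^\eps b_k)\,dk .
\]
Let $\cD$ be the space of those $b$ whose transform $\check b(\xi,k)$ in the first variable lies in $C_c^\infty(\bbR\times\bbT)$. It is dense in $L^2(\bbR\times\bbT)$ and in $\cA$.

\begin{lemma}
\label{lem:wig}
For each $t\ge0$,
\begin{align}
q_\eps(t;b)&=\langle|b|^2,W_\eps(t)\rangle+O(\eps),&&b\in\cD,\label{husimi}\\
\lim_{\eps\to0}q_\eps(0;b)&=\int_{\bbR\times\bbT}|b|^2W_0\,dx\,dk,&&b\in L^2(\bbR\times\bbT).\label{initial}
\end{align}
\end{lemma}

\begin{proof}
Let $b\in\cD$. For small $\eps$ we have $[P^\eps_kb_k,h]=\eps^{1/2}\int_\bbR\check b(\xi,k)h(k+\eps\xi)\,d\xi$. Therefore
\[
q_\eps(t;b)=\int_{\bbR^2\times\bbT}\widehat W_\eps\Big(t,\xi-\xi',k+\frac{\eps(\xi+\xi')}2\Big)\check b(\xi,k)\check b^*(\xi',k)\,d\xi\,d\xi'\,dk .
\]
Shift $k$ by $\eps(\xi+\xi')/2$. This changes $\check b(\xi,k)\check b^*(\xi',k)$ by $O(\eps)$, and $(\xi,\xi')$ stays in a compact set. So, by \eqref{apriori},
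\[
q_\eps(t;b)=\int_{\bbR\times\bbT}\widehat W_\eps(t,\eta,k)\Big\{\int_\bbR\check b(\xi,k)\check b^*(\xi-\eta,k)\,d\xi\Big\}d\eta\,dk+O(\eps).
\]
The expression in braces equals $\int_\bbR e^{2\pi i\eta x}|b(x,k)|^2dx$, which is $\hat G^*(\eta,k)$ for $G=|b|^2$. This proves \eqref{husimi}. Together with \eqref{H2}, it gives \eqref{initial} for $b\in\cD$.

By \eqref{bound0}, the seminorms $q_\eps(0;b)^{1/2}$ are bounded by $M^{1/2}\|b\|$. The seminorm $(\int|b|^2W_0)^{1/2}$ inherits this bound on $\cD$, and then on all of $L^2(\bbR\times\bbT)$ by Fatou's lemma. Hence \eqref{initial} extends by density.
\end{proof}

\section{The dual dynamics and the phonon creation term}
\label{sec:dual}

For $f\in L^2(\bbT)$ let
\[
m(f):=\im\int_\bbT f\,d\ell,\qquad Af:=-i\om f-i\ga\,m(f),\qquad S(t):=e^{tA}.
\]
The operator $A$ is bounded and linear over $\bbR$, though not over $\mathbb C$. The semigroup $S(t)$ solves \eqref{sde} at $T=0$. Since $\frac d{dt}\|S(t)f\|^2=-2\ga\,m(S(t)f)^2$, we have the energy balance
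\begin{equation}
\label{energy}
\|S(t)f\|^2+2\ga\int_0^tm(S(s)f)^2\,ds=\|f\|^2 .
\end{equation}

\begin{lemma}
\label{lem:dual}
Let $N_\eps(f):=\big\langle(\re[f,\hat\psi])^2\big\rangle_{\mu_\eps}^{1/2}$. For all $f\in L^2(\bbT)$ and $t\ge0$,
\begin{equation}
\label{dual}
Q_\eps(t;f)=\frac12\sum_{c\in\{1,i\}}\Big\{N_\eps\big(S(t/\eps)(cf)\big)^2+T\Big(\|f\|^2-\|S(t/\eps)(cf)\|^2\Big)\Big\}.
\end{equation}
Furthermore, $N_\eps(f)\le\sqrt{2M}\,\|f\|$ and $Q_\eps(t;f)\le(2M+T)\|f\|^2$.
\end{lemma}

\begin{proof}
The form $\re[Af,h]=\im[\om f,h]+\ga\,m(f)m(h)$ is symmetric in $f$ and $h$. Hence $\re[f,S(t)h]=\re[S(t)f,h]$. The solution of \eqref{sde} is
\[
\hat\psi(t)=S(t)\hat\psi+\sqrt{2\ga T}\int_0^tS(t-s)(i\mathbf 1)\,dw(s),
\]
where $\mathbf 1$ is the constant function. As $\re[f,i\mathbf 1]=-m(f)$, it follows that
\[
\re[f,\hat\psi(t)]=\re[S(t)f,\hat\psi]-\sqrt{2\ga T}\int_0^tm(S(t-s)f)\,dw(s).
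\]
The last term is centered and independent of $\hat\psi$. By the It\^o isometry and \eqref{energy}, its variance is $T(\|f\|^2-\|S(t)f\|^2)$. Now \eqref{dual} follows from $|z|^2=(\re z)^2+(\re(iz))^2$. The two bounds follow from $N_\eps(f)^2\le2Q_\eps(0;f)$, \eqref{bound0} and \eqref{energy}.
\end{proof}

\section{The scattering of a wave packet}
\label{sec:scat}

In this section $t\ge0$ and a regular $k$ are fixed. We write $\om_0:=\om(k)>0$, $v:=\bar\om'(k)\ne0$, $I:=I_{t,k}$, and omit the argument $k$ in $\nu$, $\wp$, $p_\pm$ and $\fg$. Given $a\in L^2(\bbR)$, define the transmitted and reflected profiles
\begin{equation}
\label{apm}
a_+(x):=\big((1-\wp1_I)a\big)(x+vt),\qquad a_-(x):=-\wp\,(1_Ia)(vt-x).
\end{equation}
By \eqref{sum},
\begin{equation}
\label{budget}
\|a_+\|^2+\|a_-\|^2=\|a\|^2-\fg\int_I|a|^2dx .
\end{equation}

\begin{lemma}
\label{lem:scat}
If $\check a\in C_c^\infty(\bbR)$, then
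\begin{gather}
\lim_{\eps\to0}\big\|e^{i\om_0t/\eps}S(t/\eps)P_k^\eps a-P_k^\eps a_+-P_{-k}^\eps a_-\big\|=0,\label{split}\\
\lim_{\eps\to0}\|S(t/\eps)P_k^\eps a\|^2=\|a\|^2-\fg\int_I|a|^2dx .\label{loss}
\end{gather}
\end{lemma}

\begin{proof}
Take $\eps$ so small that the support of $\check a$ lies in $\{|\xi|<1/(2\eps)\}$. Let $f(s):=S(s)P_k^\eps a$ and $r(s):=m(f(s))$; both depend on $\eps$. Duhamel's formula reads
\begin{equation}
\label{duhamel}
f(s,\ell)=e^{-i\om(\ell)s}f(0,\ell)-i\ga\int_0^se^{-i\om(\ell)(s-u)}r(u)\,du .
\end{equation}
For $\si=\pm$ put
\[
D_\eps^\si(\xi):=\frac{\om(\si k+\eps\xi)-\om_0}{\eps},\qquad\text{so that}\qquad\lim_{\eps\to0}D^\si_\eps(\xi)=2\pi\si v\xi .
\]

\emph{Step 1: the momentum at the origin.} Let $r_\eps(s):=\eps^{-1/2}e^{i\om_0s/\eps}r(s/\eps)$. We claim that
\begin{equation}
\label{weak}
r_\eps\rightharpoonup\rho\quad\text{weakly in }L^2(0,\infty),\qquad\text{where}\quad\rho(s):=\frac{\nu}{2i}\,a(vs).
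\end{equation}
Applying $m$ to \eqref{duhamel} gives the Volterra equation
\[
r(s)+\ga\int_0^sJ(s-u)r(u)\,du=r^0(s):=\im\int_\bbT e^{-i\om(\ell)s}f(0,\ell)\,d\ell .
\]
Thus $\tilde r=\tilde g\,\tilde r^0$. For real $\la>0$ we have $\tilde r_\eps(\la)=\eps^{1/2}\tilde r(\eps\la-i\om_0)$, and therefore
\[
\tilde r_\eps(\la)=\frac{\tilde g(\eps\la-i\om_0)}{2i}\int_\bbR\Big\{\frac{\check a(\xi)}{\la+iD_\eps^+(\xi)}-\frac{\check a^*(\xi)}{\la-iD_\eps^+(\xi)-2i\om_0/\eps}\Big\}d\xi .
\]
Both denominators have modulus at least $\la$, and the second tends to infinity. By \eqref{nu} and dominated convergence,
\[
\lim_{\eps\to0}\tilde r_\eps(\la)=\frac\nu{2i}\int_\bbR\frac{\check a(\xi)\,d\xi}{\la+2\pi iv\xi}=\frac\nu{2i}\int_0^\infty e^{-\la s}a(vs)\,ds=\tilde\rho(\la).
\]
By \eqref{energy}, $\int_0^\infty|r_\eps|^2ds\le\|a\|^2/(2\ga)$. The functions $e^{-\la s}$, $\la>0$, span a dense subspace of $L^2(0,\infty)$, so \eqref{weak} follows.

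\emph{Step 2: the outgoing waves.} Let $\bbT_\si$ be the one of the two intervals $(0,1/2)$ and $(-1/2,0)$ that contains $\si k$. For $\xi\in\bbR$ set
\[
F_\eps^\si(\xi):=\eps^{1/2}e^{i\om_0t/\eps}f(t/\eps,\si k+\eps\xi)\quad\text{if the real number $\si k+\eps\xi$ lies in }\bbT_\si,
\]
and $F_\eps^\si(\xi):=0$ otherwise. Then
\begin{equation}
\label{iso}
\|F_\eps^+\|^2+\|F_\eps^-\|^2=\|f(t/\eps)\|^2 .
\end{equation}
For fixed $\xi$ and small $\eps$, formula \eqref{duhamel} becomes
\[
F_\eps^\si(\xi)=1_{\{\si=+\}}\,e^{-iD_\eps^+(\xi)t}\,\check a(\xi)-i\ga\int_0^te^{-iD^\si_\eps(\xi)(t-s)}r_\eps(s)\,ds .
\]
The exponential in the integral converges uniformly on $[0,t]$. Hence, by \eqref{weak},
\begin{equation}
\label{pointwise}
\lim_{\eps\to0}F_\eps^\si(\xi)=1_{\{\si=+\}}\,e^{-2\pi iv\xi t}\,\check a(\xi)-\frac{\ga\nu}2\int_0^te^{-2\pi i\si v\xi(t-s)}a(vs)\,ds=\check a_\si(\xi).
\end{equation}
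For the last equality, substitute $x=-\si v(t-s)$ and recall that $\wp=\ga\nu/(2|v|)$.

\emph{Step 3: the dissipated energy.} Since $r$ is real,
\begin{align*}
0&\le\int_0^t\Big(\eps^{-1/2}r(s/\eps)-2\re\big(e^{-i\om_0s/\eps}\rho(s)\big)\Big)^2ds\\
&=\int_0^t\Big(|r_\eps|^2-4\re(r_\eps\rho^*)+2|\rho|^2+2\re\big(e^{-2i\om_0s/\eps}\rho^2\big)\Big)ds .
\end{align*}
Using \eqref{weak} in the second term and the Riemann--Lebesgue lemma in the fourth, we get
\[
\liminf_{\eps\to0}\,2\ga\int_0^{t/\eps}r^2\,ds=\liminf_{\eps\to0}\,2\ga\int_0^t|r_\eps|^2ds\ge4\ga\int_0^t|\rho|^2ds=\fg\int_I|a|^2dx .
\]

\emph{Step 4: no energy is left over.} Step 3, together with \eqref{energy}, \eqref{iso} and \eqref{budget}, gives
\[
\limsup_{\eps\to0}\big(\|F_\eps^+\|^2+\|F_\eps^-\|^2\big)\le\|a\|^2-\fg\int_I|a|^2dx=\|\check a_+\|^2+\|\check a_-\|^2 .
\]
The pair $(F_\eps^+,F_\eps^-)$ is bounded in $L^2(\bbR)^2$ and converges pointwise by \eqref{pointwise}, so it converges weakly to $(\check a_+,\check a_-)$. Expanding $\sum_\si\|F_\eps^\si-\check a_\si\|^2$ and using the last inequality, we see that the convergence is strong. This proves \eqref{loss}. It also shows that $e^{i\om_0t/\eps}f(t/\eps)-P^\eps_{\si k}a_\si$ tends to $0$ in $L^2(\bbT_\si)$. The other packet, $P^\eps_{-\si k}a_{-\si}$, concentrates at $-\si k$ and so tends to $0$ in $L^2(\bbT_\si)$ as well. This proves \eqref{split}.
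\end{proof}

\section{End of proof of Theorem \ref{thm}}
\label{sec:end}

Fix $t\ge0$ and $b\in\cD$. For a regular $k$ let $a:=b_k$, let $a_\pm$ be given by \eqref{apm}, and put $u_\eps:=e^{-i\om(k)t/\eps}(P_k^\eps a_++P_{-k}^\eps a_-)$. The maps $a\mapsto a_\pm$ are linear over $\mathbb C$. So Lemma \ref{lem:scat}, applied to $a$ and to $ia$, shows that
\[
\|S(t/\eps)(cP_k^\eps a)-cu_\eps\|\to0,\qquad c\in\{1,i\}.
\]
We insert this and \eqref{loss} into \eqref{dual}. The real seminorms $N_\eps$ are bounded uniformly in $\eps$, and $\frac12\big(N_\eps(u_\eps)^2+N_\eps(iu_\eps)^2\big)=Q_\eps(0;u_\eps)$. Using also \eqref{orth}, we obtain
\begin{equation}
\label{onek}
Q_\eps(t;P_k^\eps a)=Q_\eps(0;P_k^\eps a_+)+Q_\eps(0;P_{-k}^\eps a_-)+T\fg(k)\int_{I_{t,k}}|a|^2dx+o(1).
\end{equation}
By Lemma \ref{lem:dual} and \eqref{budget}, each of the four explicit terms is at most $(2M+T)\|b_k\|^2$. We may therefore integrate \eqref{onek} in $k$ by dominated convergence. Define $b^\pm\in L^2(\bbR\times\bbT)$ by $b^+_k:=(b_k)_+$ and $b^-_{-k}:=(b_k)_-$. Then
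\[
q_\eps(t;b)=q_\eps(0;b^+)+q_\eps(0;b^-)+T\int_{\bbR\times\bbT}\fg(k)1_{I_{t,k}}(x)|b(x,k)|^2dx\,dk+o(1).
\]
By \eqref{initial} and a change of variables,
\begin{align*}
q_\eps(0;b^+)&\to\int_{\bbR\times\bbT}|b(x,k)|^2\big(1_{I^c_{t,k}}(x)+p_+(k)1_{I_{t,k}}(x)\big)W_0(x-\bar\om'(k)t,k)\,dx\,dk,\\
q_\eps(0;b^-)&\to\int_{\bbR\times\bbT}|b(x,k)|^2\,p_-(k)1_{I_{t,k}}(x)\,W_0(-x+\bar\om'(k)t,-k)\,dx\,dk .
\end{align*}
In view of \eqref{husimi} and \eqref{limit}, this is \eqref{fixed} for $G=|b|^2$.

These test functions span a dense subspace of $\cA$. Indeed, let $G\in\cD$, and let $\chi\in\cD$ be independent of $k$, with $\chi(0)=1$. By polarization, $G(x,k)\chi^*(\delta x)$ lies in their span for every $\delta>0$. Its Fourier transform is the convolution of $\hat G$ with an approximate identity, so it tends to $G$ in $\cA$ as $\delta\to0$.

Both $\langle G,W_\eps(t)\rangle$ and the right side of \eqref{fixed} are bounded by $C_\tau\|G\|_\cA$, uniformly in $\eps$ and $t\le\tau$. For the former this is \eqref{apriori}. For the latter it follows from $\sup|G|\le\|G\|_\cA$ and
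\[
\|W(t)\|_{L^1}\le2\|W_0\|_{L^1}+Tt\int_\bbT|\bar\om'|\,dk .
\]
Hence \eqref{fixed} holds for all $G\in\cA$, and \eqref{integrated} follows by dominated convergence in $t$. \qed

\section{The properties of $\nu(k)$}
\label{sec:nu}

It remains to verify the two facts announced in Section \ref{sec:main}. By \eqref{Jg}, $\re\tilde J>0$ in the right half-plane, so $\tilde g$ is analytic there and $|\tilde g|\le1$. Fatou's theorem \cite{Koosis} states that a bounded analytic function on a half-plane has non-tangential limits at almost every boundary point. Since $\om$ is a local diffeomorphism off a finite set, almost every $k$ is regular.

Let $k$ be regular. As $\om$ is even and $\om(k)>0$, formula \eqref{Jg} gives
\[
\re\tilde J(\eps-i\om(k))=\int_0^{1/2}\frac{\eps\,d\ell}{\eps^2+(\om(\ell)-\om(k))^2}+O(\eps).
\]
By strict monotonicity of $\om$, the part of the integral outside a small neighborhood of $|k|$ is $O(\eps)$. In that neighborhood we substitute $u=\om(\ell)$ and recognize the Poisson kernel. The limit is thus $\pi/|\om'(k)|=1/(2|\bar\om'(k)|)$. Passing to the limit in the identity $\re\tilde g=|\tilde g|^2(1+\ga\re\tilde J)$, we find
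\[
\re\nu(k)=\Big(1+\frac\ga{2|\bar\om'(k)|}\Big)|\nu(k)|^2 .
\]
Multiplied by $\ga/|\bar\om'(k)|$, this reads $2\re\wp=\fg+2|\wp|^2$. Therefore
\[
p_++p_-=1-2\re\wp+2|\wp|^2=1-\fg,
\]
which is \eqref{sum}.

\end{document}
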